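# The circular holographic Wilson loop at any radius and the exact relation between its regularizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamilton-Jacobi (HJ) equation for a circular Wilson loop in an asymptotically AdS space was previously solved through a few orders in the radius $a$, with results that disagree with those of the $\epsilon$-regularization. Here the problem is treated without truncation. For convex warp factors the HJ equation is shown to have a smooth solution at every radius, which gives the least area among oriented surfaces of any topology. For analytic warp factors the expansion in powers of $a$ converges, with an explicit error bound, and can be resummed to every radius. The large radius expansion is established to all orders, and the loop is shown to determine the warp factor. The two regularizations obey the exact relation $S_\epsilon=S_{HJ}+\frac a3S_{HJ}'$, which is extended to non-circular contours. It implies that the $\epsilon$-regularization overestimates the string tension by a factor $5/3$, and that it fails even in pure AdS.

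## I. Introduction

In gauge/gravity duality a Wilson loop is computed by the Nambu-Goto (NG) action of a minimal surface ending on its contour [1]. In AdS/QCD models, large loops measure the string tension and small ones measure the gluon condensates. The condensates were extracted from circular loops in [2,3]. There the surface ends at the boundary and is cut at a radius slightly below that of the contour. This is the $\epsilon$-scheme.

Pontello and Trinchero [4] moved the contour into the bulk and used the HJ equation, which defines the HJ-scheme. They obtained a formal series in the radius through order $a^6$, and through $a^{10}$ when there is no dimension two condensate. Their coefficients differ from those of [2,3]. The journal version of [4] adds that the $\epsilon$-scheme fails in some solvable cases, and that agreement is restored by expanding in the radius of the truncated surface. Neither the convergence of the series nor a general relation between the two sets of coefficients was obtained.

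Related results exist for entanglement entropy. Formal large radius expansions for spheres were derived by matching [5] and from the HJ equation [6]. The metric can be recovered from strips and rectangular loops by Abel inversion [7]. Near the boundary, renormalized areas fix its Taylor series [8]. For discs, a linearized inversion formula and an iterative proposal near AdS were given in [9].

This work treats the circular loop at finite radius and at finite deviation from AdS. Its results are the following:

- For a convex warp factor the HJ equation has a global smooth solution, equal to the absolute minimum of the action. The loop has no phase transition.
- For an analytic warp factor the series of [4] converges, uniformly in the regulator, and determines the loop at every radius. Its terms linear and quadratic in the deformation are found in closed form at every order.
- In confining backgrounds the expansion in $1/a$ is obtained to all orders, with a bound on the remainder.
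- The loop determines the warp factor up to its minimum. Neither analyticity nor closeness to AdS is needed.
- The schemes are related by $S_\epsilon=S_{HJ}+\frac a3S_{HJ}'$ at every radius. This accounts for the whole discrepancy and corrects three published coefficients.
- The relation extends to any contour with nonvanishing curvature, under a standard regularity assumption. The schemes differ already in AdS, where the $\epsilon$-scheme violates an isoperimetric inequality.

Section II fixes the backgrounds. Section III solves the HJ equation, and Section IV studies the subtracted action. Section V compares the schemes and Section VI concludes. Two appendices contain the proofs of the properties of the surfaces and of the large radius error bound.

## II. The Nambu-Goto action

The Euclidean metric is
$$ds^2=e^{2A(z)}(dz^2+dx^idx^i),\qquad A(z)=-\ln\frac zL+f(z),\qquad f(z)=F(z^2),\tag{2.1}$$
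with $F$ smooth and $F(0)=0$. As in [4], the coefficient of $z^{2n}$ in $f$ is called $\alpha_{2n}$. It is convenient to define
$$g=e^{2f},\qquad h=\frac g{z^2},\qquad k=-A' .$$
In units of $L^2/\alpha'$ the NG action is $\frac1{2\pi}\int h\,d\mathcal A$, where $d\mathcal A$ is the flat area element.

Let $z_m$ be the first zero of $A'$, with $z_m=\infty$ if there is none. The warp factor will be called *convex* if
$$A''\ge0\quad\text{for } z<z_m,\qquad A(z)\ge A(z_m)\quad\text{for } z>z_m .\tag{2.2}$$
This is assumed unless otherwise stated. It holds for every polynomial $f$ with $\alpha_{2n}\geq0$, and so covers AdS and the quadratic, quartic and sextic models of [2,3]. Every warp factor has $A''>0$ near $z=0$. Statements about small loops therefore hold without (2.2), as statements about the extremal surface lying near the boundary.

For a surface of revolution with profile $z(r)$ the action is $\int rh\sqrt{dr^2+dz^2}$. Writing $dz/dr=-\tan\theta$, the equation of motion is
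$$\frac{d\theta}{dr}+\frac{\tan\theta}{r}=2k(z).\tag{2.3}$$
The variables $v=r^2/2$, $c=\cos\theta$ and $q=\sin\theta/r$ will also be used.

## III. Circular loop

### A. Hamilton-Jacobi approach

A solution of (2.3) with $z(0)=z_0<z_m$ and $\theta(0)=0$ will be called a *cap*. Appendix A proves three properties.

**(a)** Each cap reaches $z=0$ at a finite radius $a(z_0)$, and $a'(z_0)>0$. Exactly one cap passes through each point of the region $r\ge0$, $0\le z<z_m$, with the origin removed.

**(b)** The functions $c$ and $q>0$ are smooth in $(v,z)$ on this region. Let $S(r,z)$ be the action of the part of the cap between the axis and the point $(r,z)$. Then $S$ is smooth in $(v,z)$ for $z>0$, and $U=S-r/z$ is smooth for $r>0$ up to and including $z=0$.

**(c)** Measuring lengths in units of $b$ replaces $F(\cdot)$ by $F(\lambda\,\cdot)$, with $\lambda=b^2$. The rescaled quantities are smooth in $\lambda$ down to $\lambda=0$, which is AdS. If $F$ is real analytic, "smooth" can be replaced by "analytic" throughout.

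The first variation of the action has no contribution from the axis, where the weight $rh$ vanishes. Hence
$$S_r=rh\cos\theta,\qquad S_z=-rh\sin\theta,\tag{3.1}$$
and $S$ solves the HJ problem of [4] on the whole region:
$$S_r^2+S_z^2=r^2h^2,\qquad S(0,z)=0 .\tag{3.2}$$

This solution provides a calibration [10]. Let $(r,\varphi)$ be polar coordinates in the plane of the loop. The one-form $S\,d\varphi$ is smooth on the axis, because $S$ is $v$ times a smooth function. By (3.2), the two-form $dS\wedge d\varphi$ has flat norm $h$. Consider any compact oriented surface in $z<z_m$ bounded by the circle $r=a$, $z=z_1$. Stokes' theorem gives
$$S(a,z_1)=\frac1{2\pi}\int dS\wedge d\varphi\le\frac1{2\pi}\int h\,d\mathcal A .\tag{3.3}$$
If the surface reaches $z\geq z_m$, one first applies the map $z\to\min(z,b)$, with $z_1<b<z_m$. By (2.2) this multiplies the action by at most $h(b)/h(z_m)$, which tends to one as $b\to z_m$.

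Thus *$S(a,z_1)$ is the least action among oriented surfaces of any topology and symmetry.* Since it is smooth in $a$, there is no transition between competing surfaces.

### B. Expansion in powers of the radius

In this subsection $F$ is analytic. Introduce
$$\rho=\sqrt{r^2+z^2},\qquad x=\frac z\rho,\qquad S=\frac1x-1+\sigma(\rho,x),$$
so that $\sigma=0$ in AdS. Equation (3.2) becomes
$$-2\sigma_x+x^2\sigma_x^2+\frac{x^2(\rho\sigma_\rho)^2}{1-x^2}=\frac{g(\rho x)^2-1}{x^2},\qquad\sigma(\rho,1)=0.\tag{3.4}$$
By (b) and (c), $\sigma$ is analytic in $(\rho^2,x)$ for $0\le x\le1$, including at $\rho=0$. Write $\sigma=\sum_{n\ge1}\sigma_n(x)\rho^{2n}$ and $g^2=1+\sum_{n\geq1}\beta_{2n}z^{2n}$. Then
$$-2\sigma_n'=\beta_{2n}x^{2n-2}-x^2\sum_{j+l=n}\left[\sigma_j'\sigma_l'+\frac{4jl\,\sigma_j\sigma_l}{1-x^2}\right],\qquad\sigma_n(1)=0,\tag{3.5}$$
with $j,l\ge1$. The functions of [4] are $s_{2n}(w_1)=(1+w_1^2)^n\sigma_n(x)$, with $w_1=z/r$.

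The factor $jl$ and the pole at $x=1$ obstruct a direct estimate. Both are absorbed by an exponential weight in $y=\sqrt{1-x^2}$. Define
$$m_n=\tfrac12|\beta_{2n}|+\sum_{j+l=n}m_jm_l ,$$
and suppose that $|\sigma_j'|\le m_je^{2jy}$ for all $j<n$. Then
$$x|\sigma_j(x)|\le m_j\int_x^1x'e^{2jy'}dx'=m_j\int_0^yy'e^{2jy'}dy'\le\frac{y}{2j}\,m_je^{2jy}.$$
Each of the two terms in the bracket of (3.5), multiplied by $x^2$, is therefore at most $m_jm_le^{2ny}$ in modulus. By induction $|\sigma_n'|\le m_ne^{2ny}$ for all $n$, and so $|\sigma_n|\le m_ne^{2n}$.

Now choose $R>0$ such that
$$\sum_{n\ge1}|\beta_{2n}|R^{2n}\le\tfrac12 .\tag{3.6}$$
The partial sums $M_N=\sum_{n\le N}m_nR^{2n}$ obey $M_N\le\frac14+M_{N-1}^2$, so they never exceed $\frac12$. Consequently,
$$\Big|\sigma-\sum_{n=1}^N\sigma_n(x)\rho^{2n}\Big|\le\frac12\Big(\frac{e\rho}R\Big)^{2N+2}\qquad\text{for }\rho\le\frac Re .\tag{3.7}$$
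The bound is uniform in $x$, so the regulator can be removed term by term.

### C. Large radius

Suppose that $z_m<\infty$ and $A''(z_m)>0$, so that the background confines [11]. Put $h_m=h(z_m)$ and $\omega=\sqrt{h^2-h_m^2}$. In the spirit of [6], consider
$$\bar S=\frac{h_m}2r^2+\sum_{j=0}^J\mu_j(z)\,r^{1-j},\qquad\mu_j(z_m)=0 .\tag{3.8}$$
Equation (3.2) holds through order $r^{2-J}$ if $\mu_0=\int_z^{z_m}\omega\,dz'$ and, for $1\le j\le J$,
$$2\omega\mu_j'=2(2-j)h_m\mu_{j-1}+\sum_{\substack{i+l=j-2\\ i,l\geq0}}(1-i)(1-l)\mu_i\mu_l+\sum_{\substack{i+l=j\\ i,l\ge1}}\mu_i'\mu_l' .\tag{3.9}$$
Appendix B shows that for each $J\ge1$,
$$S(a,z_1)-\bar S(a,z_1)=O(a^{-J})\qquad\text{uniformly for }0<z_1\le z_m/2 .\tag{3.10}$$

## IV. Subtraction

### A. The subtracted action

By property (b), the finite part
$$S_{HJ}(a)=\lim_{z_1\to0}\Big[S(a,z_1)-\frac a{z_1}\Big]=U(a,0)\tag{4.1}$$
exists and is smooth for every $a>0$. The cylinder subtraction of [3,4] differs from (4.1) only by a perimeter term $\Phi a$, with $\Phi$ constant. This term is omitted below.

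For analytic $F$, equation (3.7) gives
$$S_{HJ}(a)=-1+\sum_{n\ge1}s_{2n}a^{2n},\qquad s_{2n}=\sigma_n(0),\qquad a\le R/e .\tag{4.2}$$
The series also fixes the loop outside this range. By (a)–(c), $S_{HJ}$ is analytic in $a^2$ on all of $[0,\infty)$. The Mittag-Leffler method sums a power series to its analytic continuation along any ray free of singularities [12]. Therefore
$$S_{HJ}(a)=-1+\lim_{\nu\to0^+}\sum_{n\geq1}\frac{s_{2n}\,a^{2n}}{\Gamma(1+\nu n)}\qquad\text{for every }a>0 .\tag{4.3}$$

To obtain explicit coefficients, write $g=1+\sum_{n\ge1}\gamma_nz^{2n}$. Solving (3.4) for $\sigma_x$ gives
$$-\sigma_x=\frac{g-1}{x^2}-\frac{x^2(\rho\sigma_\rho)^2}{2(1-x^2)}+O(\gamma^3).$$
At first order $\sigma_n=\gamma_n(1-x^{2n-1})/(2n-1)$. One iteration yields, for every $n$,
$$s_{2n}=\frac{\gamma_n}{2n-1}-\sum_{j+l=n}\frac{2jl\,I_{jl}}{(2j-1)(2l-1)}\,\gamma_j\gamma_l+O(\gamma^3),\tag{4.4}$$
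where, in terms of the harmonic numbers $H_j$,
$$I_{jl}=\int_0^1\frac{x^2(1-x^{2j-1})(1-x^{2l-1})}{1-x^2}\,dx=\ln4-1+\frac{H_j+H_l}2-\sum_{i=1}^{j+l}\frac1{2i-1}.$$
The integral follows from $\int_0^1\frac{x^s-x^t}{1-x^2}dx=\frac12\big[\psi(\frac{t+1}2)-\psi(\frac{s+1}2)\big]$, with $\psi$ the digamma function. The values of $\ln 4-I_{jl}$ for $(j,l)=(1,1),(1,2),(2,2),(2,3)$ are $\frac43,\frac{77}{60},\frac{247}{210},\frac{353}{315}$. They reproduce all the linear and quadratic terms of the subtracted action in [4].

In the confining case, (3.10) gives
$$S_{HJ}(a)=\frac{h_m}2a^2+\bar\mu\,a-h_m\int_0^{z_m}\frac{\mu_0}{\omega}\,dz+\sum_{j=2}^J\frac{\mu_j(0)}{a^{j-1}}+O(a^{-J}),\tag{4.5}$$
with $\bar\mu=\lim_{z\to0}(\mu_0-1/z)$. Restoring units, the first term is $T_s\pi a^2$, where $T_s=e^{2A(z_m)}/2\pi\alpha'$ is the tension obtained from the rectangular loop [11].

### B. Recovering the warp factor

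For analytic $F$, equation (3.5) determines the $\beta_{2n}$ successively from the $s_{2n}$, as observed in [3]. A Taylor series cannot detect a change of a smooth warp factor away from the boundary, so a different argument is needed in general.

Let $f$ be convex and fix $b_0<z_m$. Let $\tilde f$ be any other warp factor of the form (2.1), convex or not. Suppose that each cap of $\tilde f$ with boundary radius $a<a(b_0)$ has finite part $S_{HJ}(a)$. It will be shown that $\tilde f=f$ on $[0,b_0]$. The method is to subtract the two HJ equations, an idea familiar from travel time tomography [13].

Let $[0,b_*]$ be the largest initial interval of $[0,b_0]$ on which $\tilde f=f$, and suppose that $b_*<b_0$. The caps with $z_0\le b_*$ are common to both metrics. The nondegeneracy conditions of Appendix A are open. Hence the caps of $\tilde f$ continue to form a smooth foliation slightly beyond $z_0=b_*$. If $b_*=0$ this follows from (c).

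Put $\Delta=\tilde S-S$. By (3.1), $S_v=hc$ and $S_z=-2vhq$. The difference of the two HJ equations is then exactly
$$M\Delta_v-\Delta_z=K\,(\tilde h-h),\qquad M=\frac{gc+\tilde g\tilde c}{gq+\tilde g\tilde q},\qquad K=\frac{g+\tilde g}{gq+\tilde g\tilde q}.\tag{4.6}$$
Both $M$ and $K>0$ are smooth up to the axis and up to the boundary.

Follow the curve $dv/dz=-M$ from the point $v=0$, $z=b$ down to $z=0$. For $b\le b_*$ it is the common cap. By continuity, or by (c) if $b_*=0$, there is a $b_1>b_*$ such that for all $b\le b_1$ the curve stays in the foliated region and ends at a radius below $a(b_0)$. The function $\Delta$ vanishes at both ends of the curve, so
$$\int_0^bG(b,z)\,[\tilde h(z)-h(z)]\,dz=0,\qquad0<b\le b_1,\tag{4.7}$$
where $G$ is $K/b$ evaluated on the curve.

By (c), $G=\hat G(b^2,z/b)$ with $\hat G$ smooth and positive on $[0,b_1^2]\times[0,1]$. Moreover $\hat G(0,\cdot)=1$, because $q=1/z_0$ in AdS. It follows that $\partial_bG$ is bounded and that $G(b,b)$ is bounded away from zero. The difference $\tilde h-h$ is bounded and continuous. Differentiating (4.7) gives
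$$|\tilde h(b)-h(b)|\le C\int_0^b|\tilde h-h|\,dz .$$
Gronwall's inequality implies $\tilde h=h$ on $(0,b_1]$, which contradicts the definition of $b_*$.

Thus *the function $S_{HJ}(a)$ determines a convex warp factor on all of $(0,z_m)$.* The range is optimal, since the caps never go beyond $z_m$. In particular, the only metric (2.1) whose caps all have finite part $-1$ is AdS. For this class of metrics and surfaces, this answers the rigidity question raised in [9].

## V. Comparison with other computations

### A. Circular loop

The $\epsilon$-scheme of [2,3] takes the cap with boundary radius $a$ and cuts it at a fixed value of $t=\sqrt{1-r^2/a^2}$. The term $1/t$ is dropped and the limit $t\to0$ is taken. Call the result $S_\epsilon(a)$.

Let $p=S_r-1/z=U_r$. At the boundary $p=S_{HJ}'(a)$. By (3.1), $\cos\theta=z(1+zp)/(rg)$. Integrating $dr/dz=-\cot\theta$ gives
$$r=a-\frac{z^2}{2a}-\frac{S_{HJ}'(a)}{3a}\,z^3+O(z^4).\tag{5.1}$$
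The truncated cap has action
$$S(r,z)=\frac rz+U(r,z)=\frac az+S_{HJ}(a)+O(z).\tag{5.2}$$
Hence a cut at constant $z$ gives the HJ result, in agreement with [14,15]. On the other hand, (5.1) implies $at=z+\frac13S_{HJ}'z^2+O(z^3)$, that is,
$$\frac az=\frac1t+\frac a3S_{HJ}'(a)+O(t).$$
Substitution in (5.2) gives, for every radius,
$$\boxed{\,S_\epsilon(a)=S_{HJ}(a)+\frac a3\,S_{HJ}'(a)\,},\qquad s_{2n}^\epsilon=\frac{2n+3}3\,s_{2n}.\tag{5.3}$$
The truncated surface is itself minimal, by (3.3). The discrepancy arises because the depth of the cut depends on the cubic term in (5.1), which is not fixed by local data.

The table compares (5.3) with the values of [3], which are quoted in [4]. The abbreviations are
$$P=(17-24\ln2)\alpha_2^2+\alpha_4,\quad Q=(2111-3360\ln2)\alpha_4^2,\quad Y=(2999-5040\ln2)\alpha_4\alpha_6,$$
and $\alpha_2=0$ in the last three rows.

| | HJ, from (4.4) | $\epsilon$, from (5.3) | $\epsilon$, as published |
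|---|---|---|---|
| $s_2$ | $2\alpha_2$ | $\frac{10}3\alpha_2$ | $\frac{10}3\alpha_2$ |
| $s_4$ | $\frac23P$ | $\frac{14}9P$ | $\frac{14}9P$ |
| $s_6$ | $\frac25\alpha_6$ | $\frac65\alpha_6$ | $\frac35\alpha_6$ |
| $s_8$ | $\frac2{945}Q+\frac27\alpha_8$ | $\frac{22}{2835}Q+\frac{22}{21}\alpha_8$ | $\frac{11}{5670}Q+\frac{11}{21}\alpha_8$ |
| $s_{10}$ | $\frac4{1575}Y+\frac29\alpha_{10}$ | $\frac{52}{4725}Y+\frac{26}{27}\alpha_{10}$ | $\frac{13}{4725}Y+\frac{13}{27}\alpha_{10}$ |

The first two rows agree. The last three published entries are exactly the correct ones with every $\alpha_{2n}$ replaced by $\alpha_{2n}/2$. This points to a change of normalization of $f$ in that part of [3].

Large loops decide between the schemes. Rescaling $r=a\hat r$ and using (3.3),
$$\frac{S(a,z_1)}a=\min\int\hat r\,h\sqrt{a^2d\hat r^2+dz^2},\tag{5.4}$$
where the minimum is over profiles joining the axis to $(\hat r,z)=(1,z_1)$. A minimum of concave functions is concave, so $S_{HJ}/a$ is concave in $a^2$. The leading term of (4.5) may therefore be differentiated, which gives $S_{HJ}'\sim h_ma$. Restoring units, (5.3) yields
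$$S_\epsilon(a)\sim\tfrac53\,T_s\pi a^2\qquad(a\to\infty).\tag{5.5}$$
Only the HJ-scheme assigns the same tension to circular and rectangular loops.

### B. Other contours

Let $\mathbf x(s)$ be a smooth simple closed contour, not necessarily planar, parametrized by arc length and with curvature $\kappa=|\ddot{\mathbf x}|>0$. It is assumed that its minimizing surface is smooth up to the boundary and varies smoothly with the contour. For planar contours near a circle in AdS this is known [16].

Describe the surface near the boundary by $\mathbf X(s,z)$, with $\mathbf X-\mathbf x$ orthogonal to $\dot{\mathbf x}$. The equation of motion at order $z^{-3}$ forces $\mathbf X_z=O(z)$. Its normal part then reads $\partial_z(h\mathbf X_z)+h\ddot{\mathbf x}=O(1)$. As in AdS [17], this gives
$$\mathbf X=\mathbf x+\tfrac12z^2\ddot{\mathbf x}+z^3\mathbf u(s)+O(z^4),\tag{5.6}$$
with $\mathbf u$ undetermined. The weighted area element is $[z^{-2}+O(1)]\,ds\,dz$. The surface cut along any curve $z=\zeta(s)$ therefore has action
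$$\frac1{2\pi}\oint\frac{ds}{\zeta(s)}+S_{HJ}[\mathbf x]+O(\max\zeta),\tag{5.7}$$
with a constant that does not depend on $\zeta$.

This constant is indeed the HJ finite part. The piece with $z\ge z_1$ is minimizing for its own boundary, which lies within $O(z_1^2)$ of $\mathbf x$ in the $C^1$ norm. A diffeomorphism of the boundary coordinates that takes one curve to the other changes all areas by a factor $1+O(z_1^2)$. The two minimal areas, both of order $1/z_1$, thus differ by $O(z_1)$.

Under a deformation of the contour, the area of that piece changes by the boundary term
$$-\oint h\,\mathbf X_z\cdot\delta\mathbf X\,ds+O(z_1)=-\oint\Big(\frac{\ddot{\mathbf x}}{z_1}+3\mathbf u\Big)\cdot\delta\mathbf x\,ds+O(z_1).$$
The first term is the variation of the perimeter divergence. The second gives the formula known in AdS [16,17],
$$\delta S_{HJ}=-\frac3{2\pi}\oint\mathbf u\cdot\delta\mathbf x\,ds .\tag{5.8}$$

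The $\epsilon$-scheme cuts the surface where $|\mathbf X-\mathbf x|=\epsilon$ and drops the divergent term. For a circle this is the prescription of Section V A. From (5.6),
$$\frac1\zeta=\sqrt{\frac\kappa{2\epsilon}}+\frac{\mathbf u\cdot\ddot{\mathbf x}}{\kappa^2}+O(\sqrt\epsilon).$$
Combining this with (5.7) and (5.8),
$$S_\epsilon[\mathbf x]=S_{HJ}[\mathbf x]+\frac13\frac d{d\tau}S_{HJ}\Big[\mathbf x-\tau\frac{\ddot{\mathbf x}}{\kappa^2}\Big]_{\tau=0}.\tag{5.9}$$
The deformation moves each point away from its centre of curvature, in proportion to the radius of curvature. For a circle it is a dilatation, and (5.3) is recovered. This is why the circle shows no discrepancy in AdS.

Other contours do show one. Take the planar contour with support function $\mathcal H=1+\chi\cos n\varphi$, with $n\ge2$ and $\chi$ small. In AdS the linearized surface is [18]
$$\ln\rho=\chi\cos n\varphi\,(1+nx)\Big(\frac{1-x}{1+x}\Big)^{n/2}.$$
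The outward component of $\mathbf u$ is $\frac13n(n^2-1)\chi\cos n\varphi$, and (5.8) gives the known result
$$S_{HJ}=-1-\tfrac14n(n^2-1)\chi^2+O(\chi^3).$$
To first order in $\tau$, the deformation in (5.9) adds $\tau(\mathcal H+\mathcal H'')$ to $\mathcal H$. Up to a dilatation this is $d\chi/d\tau=-n^2\chi$. Therefore
$$S_\epsilon=-1+\tfrac1{12}(2n^2-3)\,n(n^2-1)\chi^2+O(\chi^3).\tag{5.10}$$
The quadratic term has the opposite sign. The agreement of regularizations found in [14] is not contradicted, since it concerns a cut at constant $z$.

The sign in (5.10) is forbidden by an isoperimetric inequality. Consider any contour of length $2\pi a$, with its centroid at the origin. By Wirtinger's inequality the mean of $|\mathbf x|^2$ is at most $a^2$. Use the trial surface $(\hat r\,\mathbf x(s),z)$, where $(\hat r,z)$ runs over the minimizing profile in (5.4). Its flat area element is at most $\hat r\sqrt{|\mathbf x|^2d\hat r^2+dz^2}\,ds$. By concavity of the square root, its action is at most $S(a,z_1)$. Hence
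$$S_{HJ}[\mathbf x]\le S_{HJ}(a).\tag{5.11}$$
At fixed perimeter, the circle has the largest action. In AdS this reduces to the known bound $S_{HJ}\le-1$ [16], which (5.10) violates.

## VI. Concluding remarks

The HJ approach has been shown to give the circular loop at every radius, and its relation to the $\epsilon$-scheme has been found exactly. Two consequences for holographic models of QCD are worth noting:

- The HJ-scheme, or equivalently a cut at constant $z$, is the one consistent with the rectangular loop and with (5.11). For given model parameters, a condensate of dimension $2n$ computed in the $\epsilon$-scheme must be divided by $(2n+3)/3$. For the gluon condensate this factor is $7/3$.
- For analytic convex warp factors the condensates determine the whole function $S_{HJ}(a)$ through (4.3), and with it the string tension.

The results have some limitations. The radius $R/e$ is a lower bound and is not expected to be sharp; for $f=\alpha_2z^2$ it gives $\alpha_2a^2\le\ln(3/2)/(4e^2)$. Convexity is a sufficient condition for the absence of transitions, and its necessity is not claimed. Equation (5.9) rests on the regularity assumption of Section V B, whereas the results for the circle do not.

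## Appendix A: Properties of the caps

Bowl-shaped weighted minimal surfaces, and minimizing properties for convex weights, have been studied in [19]. The proof below is self-contained and includes the singular behaviour at $z=0$.

**The axis.** Equation (2.3) is equivalent to $d(vq)/dv=kc$ and $dz/dv=-q/c$. Setting $v=v_1t$ with $0\le t\le1$, the regular solution obeys
$$z(t)=z_0-v_1\int_0^t\frac qc\,dt',\qquad q(t)=\int_0^1(kc)(tt')\,dt',\qquad c=\sqrt{1-2v_1tq^2}.$$
At $v_1=0$ the solution is $z=z_0$, $q=k(z_0)$. There the linearization in $(z,q)\in C[0,1]^2$ is triangular with unit diagonal. The implicit function theorem gives a unique local solution, smooth in $(v_1,z_0)$. Evaluating it at $t=1$ shows that $z$ and $q$ are smooth in $(v,z_0)$, with $dz/dv=-k(z_0)\ne0$ on the axis.

**Continuation.** Primes on $\theta$ denote $d/dr$. Initially $\theta'=k(z_0)>0$. At a first zero of $\theta'$, differentiation of (2.3) would give
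$$\theta''=(2A''+r^{-2})\tan\theta>0,$$
which is impossible. So $\theta'>0$, and (2.3) implies
$$0<\tan\theta<2kr .\tag{A.1}$$
The slope thus stays finite while $z>0$. The profile is concave and decreasing, so it reaches $z=0$ at a finite radius.

**The boundary.** Along a cap, (2.3) gives $d(hc)/dz=-hq$. Since $q\le1/r$, it follows that $hc=O(1/z)$, that is, $c=O(z)$. In terms of $p=rhc-1/z$ the equations of motion are
$$\frac{dr}{dz}=-\frac c{\sqrt{1-c^2}},\qquad\frac{dp}{dz}=\frac1{z^2}\Big(1-\frac g{\sqrt{1-c^2}}\Big),\qquad c=\frac{z(1+zp)}{rg}.\tag{A.2}$$
Because $c=O(z)$ and $g=1+O(z^2)$, the derivative $dp/dz$ is bounded, and $p$ has a finite limit. The right-hand sides of (A.2) are smooth functions of $(z,r,p)$ at $z=0$, $r>0$. The boundary is therefore a regular point of the system, and $r$ and $p$ are smooth in $(z,z_0)$ up to $z=0$. The same holds for $U$, since along the cap
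$$\frac{dU}{dz}=r\frac{dp}{dz}+\frac c{z\sqrt{1-c^2}} .$$

**The foliation.** Let $\xi=\partial z/\partial z_0$ at fixed $r$, and let $\eta=\xi'\cos^2\theta$. Linearizing (2.3),
$$\eta'+\frac{\eta}{r\cos^2\theta}=2A''\xi,\qquad\xi(0)=1,\quad\eta(0)=0 .$$
The integrating factor $r\exp\int_0^r\tan^2\theta\,dr'/r'$ shows that $\eta\ge0$ as long as $\xi>0$. Hence $\xi\ge1$ everywhere. At fixed $z$ this gives
$$\partial_{z_0}r=\xi\cot\theta\ge\cot\theta=z/a+O(z^2).$$
On the other hand, $\partial_zr=0$ at $z=0$ for every cap, so $\partial_{z_0}r=a'(z_0)+O(z^2)$. The two statements are compatible only if $a'(z_0)>0$.

Each cap can thus be written as $v=V(z,z_0)$, with $V$ smooth and $\partial_{z_0}V>0$ for $0\le z\le z_0$. On the axis $\partial_{z_0}V=1/k(z_0)$. By (A.1),
$$2V\ge\int_z^{z_0}\frac{dz'}{k(z')} .$$
This diverges as $z_0\to z_m$, because either $k(z_m)=0$, or $z_m=\infty$ and $k$ is nonincreasing.

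**Scaling.** In units of $b$ one has $k=1/z-2\lambda zF'(\lambda z^2)$ and $g=e^{2F(\lambda z^2)}$, which are smooth in $\lambda$ at $\lambda=0$. The implicit function theorem and the theorem on parameter dependence of ordinary differential equations preserve both smoothness and analyticity. This proves (c). Taking $b=z_0$ shows that $a(z_0)/z_0\to1$ as $z_0\to0$.

The map $(z,z_0)\to(V,z)$ is therefore a diffeomorphism onto the region in (a). Finally, $1/q=\sqrt{2V+V_z^2}$ and $S=\int_z^{z_0}(h/q)\,dz'$, which completes the proof of (b).

## Appendix B: The remainder at large radius

The function $\omega$ is smooth on $(0,z_m]$, has a simple zero at $z_m$, and behaves as $z^{-2}$ at the boundary. Also $\mu_0=O(1/z)$. Induction in (3.9) shows that every $\mu_j$ is smooth at $z_m$ and is $O((z_m-z)^2)$ there. It also shows that $\mu_j'$ is bounded for $j\ge1$.

Let $E=|\nabla\bar S|^2-r^2h^2$. It is a finite sum of powers of $r$ no higher than $r^{1-J}$. The coefficients are combinations of $\mu_J$, of products $\mu_i\mu_l$, and of products $\mu_i'\mu_l'$ with $i,l\geq1$. Thus, for large $r$ and all $0<z<z_m$,
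$$|E|\le Cr^{1-J}\omega,\qquad\bar S_z\le-\tfrac12r\omega,\qquad|\bar S_r|\le Crh .$$
Moreover $S_z\le0$ and $0\le S_r\le rh$, by (3.1).

Subtracting the equations for $S$ and $\bar S$ gives
$$\nabla(S+\bar S)\cdot\nabla(S-\bar S)=-E .$$
Along the integral curves of $\nabla(S+\bar S)$, parametrized by $z$, it follows that
$$\Big|\frac{dr}{dz}\Big|\le\frac{Ch}\omega\le\frac{C'}{z_m-z},\qquad\Big|\frac{d(S-\bar S)}{dz}\Big|\le\frac C{r^J}.$$
Follow such a curve from $(a,z_1)$ to the depth $z=z_m-a^{-J-2}$. Along it $r=a+O(\ln a)$, so $S-\bar S$ changes by $O(a^{-J})$.

At the endpoint,
$$\tfrac12h_mr^2\le S\le\tfrac12h(z)r^2 .$$
The lower bound holds because $h\ge h_m$ on the cap, and the upper one because $S_r\le rh$. Both $h-h_m$ and the $\mu_j$ are $O(a^{-2J-4})$ there. Hence $S-\bar S=O(a^{-2J-2})$ at the endpoint. No constant depends on $z_1$, and (3.10) follows.
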